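\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fpbar}{\overline{\mathbb{F}}_p}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title[Supersingular representations with good socle]{A short construction of supersingular representations of $\mathrm{GL}_2(F)$ with good socle in residue degree two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F/\Q_p$ be a finite extension with residue field $\F_{p^2}$. We give a short proof of Schein's theorem that the Serre weights of a generic irreducible Galois representation form the $\GL_2(\mathcal{O}_F)$-socle of an infinite family of irreducible supersingular representations of $\GL_2(F)$. Our diagrams involve no Hamiltonian walk. The only combinatorial input is that a directed graph on the weights is strongly connected.
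\end{abstract}

\maketitle

\section{Introduction}

\subsection{Supersingular representations}
Let $F/\Q_p$ be a finite extension with ring of integers $\mathcal{O}$, and put $G=\GL_2(F)$ and $K=\GL_2(\mathcal{O})$. All representations in this note are smooth and have coefficients in $\Fpbar$. Supersingular representations of $G$ were introduced by Barthel and Livn\'e~\cite{BL}, and Breuil~\cite{Br} classified them for $F=\Q_p$. For other fields, the main local source of examples is Pa\v{s}k\={u}nas's theory of diagrams~\cite{Pas}. Breuil and Pa\v{s}k\={u}nas~\cite{BP} developed it into a method for prescribing the $K$-socle.

\subsection{Good socles}
The weight part of Serre's conjecture attaches a set $\D(\rho)$ of irreducible representations of $K$ to each irreducible $\rho:\mathrm{Gal}(\overline{\Q}_p/F)\to\GL_2(\Fpbar)$; see~\cite{Sch08}. For generic $\rho$, the mod $p$ Langlands program leads one to look for irreducible supersingular representations $V$ with \emph{good socle}, meaning that
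\begin{equation}\label{equ:socle}
\soc_K V\simeq\bigoplus_{\sigma\in\D(\rho)}\sigma .
\end{equation}
These were found in~\cite{BP} for unramified $F$. The first ramified examples are due to Schein~\cite{Sch}, who treated fields of residue degree two.

\subsection{Results}
We give a new proof of~\cite[Theorem~1.1]{Sch}, in the following form. The sets $\D(\rho)$ are listed in \S\ref{sec:generic}, and the terminology of diagrams is recalled in \S\ref{sec:diagrams}.

\begin{thm}\label{thm:intro}
Suppose that $F$ has residue field $\F_{p^2}$ and that $\rho$ is generic. There are explicit diagrams $D(t)$, for $t\in\Fpbar^\times$, with the following properties.
\begin{enumerate}
\item At least one admissible representation of $G$ arises from each $D(t)$.
\item Every representation arising from $D(t)$ is irreducible and supersingular and satisfies~\eqref{equ:socle}.
\item If $t^4\neq (t')^4$, then representations arising from $D(t)$ and from $D(t')$ are never isomorphic.
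\end{enumerate}
\end{thm}

\subsection{Overview of the construction}
Each weight $\sigma\in\D(\rho)$ is the socle of a principal series $P_\sigma$ of $\GL_2(\F_{p^2})$. Draw an arrow $\sigma\to\tau$ if $\tau$ occurs in the socle of $P_\sigma/\sigma$. A diagram can be designed so that, in a representation arising from it, every $G$-submodule containing $\sigma$ also contains $\tau$. Irreducibility follows if such steps lead from every weight to every other.

In this language, the diagrams of~\cite{Sch} use exactly one arrow out of each weight, so the chosen arrows have to form a single cycle through all of $\D(\rho)$. Most of the work there goes into producing this cycle. If $e$ is the ramification degree, one starts from submodules of $e^2$ of the modules built in~\cite[\S13]{BP} and chooses a Hamiltonian walk on an $e\times e$ lattice. One then exchanges cosocles along the walk, matches up the eigencharacters, and proves transitivity by an induction with a case analysis at each vertex~\cite[Lemma~3.1--Proposition~3.5]{Sch}.

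We use all the arrows at once, by gluing quotients of the $P_\sigma$ along their socles. It is then enough that the graph be strongly connected. This takes a few lines to check: $\D(\rho)$ is a union of directed squares, and neighbouring squares are joined in both directions. None of the steps just listed is needed. Besides basic facts on weights and the Hecke operator, we quote two results, both of which are also used in~\cite{Sch}: the structure of $P_\sigma$ (Theorem~\ref{thm:BS}) and the general embedding theorem for diagrams (Theorem~\ref{thm:BP}).

\subsection{Relation to earlier constructions}
The argument that moves from one weight to the next inside a submodule comes from~\cite{BP} and~\cite[Theorem~3.7]{Sch}. Sheth~\cite{She} studied diagrams built from a single cycle of weights, and our proof of non-isomorphism follows his Lemma~2.2.

Gluing along socles, so that one Iwahori eigenvector can generate a module with reducible socle, is an idea of Ghate, Le, and Sheth~\cite[\S2]{GLS}. They spliced two cycles at one weight in order to construct non-admissible representations; see~\cite{LS} for a recent variant. Our contribution is to glue along the whole graph on $\D(\rho)$, which replaces the search for a Hamiltonian cycle by a check of connectivity. For $e>1$ the resulting diagrams differ from those of~\cite{Sch}.

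\section{Preliminaries}

\subsection{Serre weights}
From now on $p$ is odd and the residue field $k$ of $F$ has $q=p^2$ elements. Fix a uniformizer $\pi$ and an embedding $k\hookrightarrow\Fpbar$. Let $\Gamma=\GL_2(k)$, with upper triangular Borel subgroup $B$ and unipotent radical $U\leq B$. Denote the preimages of $B$ and $U$ in $K$ by $I$ and $I(1)$, and the center of $G$ by $Z$. Every $\Gamma$-module is regarded as a $KZ$-module on which the scalar $\pi$ acts trivially.

The irreducible $\Gamma$-modules, or \emph{Serre weights}, are the pairwise non-isomorphic modules
\[
[a,b;c]=\Sym^a\Fpbar^2\otimes(\Sym^b\Fpbar^2)^{\mathrm{Frob}}\otimes{\det}^c,
\qquad 0\leq a,b\leq p-1,\quad c\in\Z/(q-1)\Z .
\]
Call $\sigma=[a,b;c]$ \emph{non-degenerate} if $(a,b)\neq(0,0),(p-1,p-1)$. The space $\sigma^U$ is a line, on which $B$ acts by a character $\chi(\sigma)$. Let $\chi(\sigma)^w$ be the character obtained by interchanging the two diagonal entries, and set
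\[
\sigma^{[w]}=[p-1-a,\,p-1-b;\,c+a+pb].
\]
The map $\sigma\mapsto\sigma^{[w]}$ is an involution.

Define two operators on all triples in $\Z^2\times\Z/(q-1)\Z$ by
\begin{align*}
\mu[a,b;c]&=[a-1,\,p-2-b;\,c+p(b+1)],\\
\nu[a,b;c]&=[p-2-a,\,b-1;\,c+a+1].
\end{align*}
For Serre weights $\sigma$ and $\tau$, write $\sigma\to\tau$ if $\tau\in\{\mu\sigma,\nu\sigma\}$. This forces $\tau\neq\sigma$. A set $S$ of weights is \emph{strongly connected} if any element can be reached from any other by following arrows within $S$.

\begin{thm}[{Bardoe--Sin~\cite{BS}; see~\cite[Lemma~2.2, Theorem~2.4]{BP}}]\label{thm:BS}
Let $\sigma$ be non-degenerate. Then $P_\sigma=\Ind_B^\Gamma\chi(\sigma)^w$ is multiplicity-free with cosocle $\sigma^{[w]}$. The layers of its socle filtration, starting from the socle, are
\[
\sigma,\qquad\bigoplus_{\tau:\,\sigma\to\tau}\tau,\qquad\sigma^{[w]}.
\]
\end{thm}

Let $T$ be the Hecke operator of~\cite{BL} on $\ind_{KZ}^G\sigma=\Fpbar[G]\otimes_{\Fpbar[KZ]}\sigma$. An irreducible representation of $G$ on which $\pi$ acts trivially is \emph{supersingular} if it is a quotient of the cokernel of $T$ for some $\sigma$. Put $\Pi=\left(\begin{smallmatrix}0&1\\ \pi&0\end{smallmatrix}\right)$. For non-degenerate $\sigma$ and $v\in\sigma^U$, the standard formula for $T$ (see~\cite[Proposition~2.1]{Hen}) reads
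\begin{equation}\label{equ:hecke}
T(1\otimes v)=\sum_{\xi\in k}\begin{pmatrix}[\xi]&1\\1&0\end{pmatrix}\Pi\otimes v,
\end{equation}
where $[\xi]\in\mathcal{O}$ is the Teichm\"uller lift.

\subsection{Generic Galois representations and their weights}\label{sec:generic}
The restriction to inertia of a \emph{generic} $\rho$, in the sense of~\cite[\S2.2]{Sch}, is specified by integers $m,r_0,r_1$ with
\begin{equation}\label{equ:generic}
2e-1\leq r_0\leq p-2,\qquad 2e-2\leq r_1\leq p-3 .
\end{equation}
In particular, $e\leq(p-1)/2$. For $0\leq i,j\leq e-1$, put
\[
a=r_0-2i,\qquad b=r_1-2j,\qquad c=m+i+pj .
\]
As $i$ and $j$ vary, the following weights make up $\D(\rho)$:
\begin{equation}\label{equ:list}
\begin{aligned}
\sigma^1_{i,j}&=[a,\,b;\,c],\\
\sigma^2_{i,j}&=[a-1,\,p-2-b;\,c+p(b+1)],\\
\sigma^3_{i,j}&=[p-1-a,\,p-3-b;\,c+a+p(b+1)],\\
\sigma^4_{i,j}&=[p-2-a,\,b+1;\,c+a+1-p].
\end{aligned}
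\end{equation}
This is the list of~\cite[\S2.2]{Sch} with the determinant twists written out, and it is all that we use about $\rho$. Remark~\ref{rem:recipe} gives the relation between $\rho$ and $(m,r_0,r_1)$ and derives the list from the definition of $\D(\rho)$.

\begin{lem}\label{lem:connected}
The set $\D(\rho)$ consists of non-degenerate weights and is strongly connected.
\end{lem}

\begin{proof}
By~\eqref{equ:generic} we have $1\leq a\leq p-2$ and $0\leq b\leq p-3$. So in each triple of~\eqref{equ:list} the first two entries lie between $0$ and $p-2$ and are not both zero.

The definitions of $\mu$ and $\nu$ give, for every $(i,j)$, a directed square
\begin{equation}\label{equ:square}
\sigma^1_{i,j}\xrightarrow{\ \mu\ }\sigma^2_{i,j}\xrightarrow{\ \nu\ }\sigma^3_{i,j}\xrightarrow{\ \mu\ }\sigma^4_{i,j}\xrightarrow{\ \nu\ }\sigma^1_{i,j}.
\end{equation}
Moreover, $\mu^2$ and $\nu^2$ are the translations by $[-2,0;1]$ and $[0,-2;p]$. Hence, whenever the indices are in range,
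\[
\mu^2\sigma^1_{i,j}=\sigma^1_{i+1,j},\quad
\nu^2\sigma^2_{i,j}=\sigma^2_{i,j-1},\quad
\mu^2\sigma^3_{i,j}=\sigma^3_{i-1,j},\quad
\nu^2\sigma^4_{i,j}=\sigma^4_{i,j+1}.
\]
In each case the first of the two steps is a side of~\eqref{equ:square}, so the path stays in $\D(\rho)$. Thus every square leads to each of its neighbours, and therefore to all the squares.
\end{proof}

\begin{rem}\label{rem:recipe}
Write the restriction of $\rho$ to inertia as $\omega^n\oplus\omega^{qn}$, where $\omega$ is a fundamental character of level four compatible with $k\hookrightarrow\Fpbar$. By~\cite[Theorem~2.4]{Sch08}, a weight $[x,y;z]$ lies in $\D(\rho)$ if and only if
\[
n\equiv(q+1)(z+d_0+pd_1)+\varepsilon_0(x+e-2d_0)+\varepsilon_1p(y+e-2d_1)\pmod{q^2-1}
\]
for some $\varepsilon_0,\varepsilon_1\in\{1,q\}$ and $0\leq d_0,d_1\leq e-1$. Each choice of these four parameters admits at most one weight: reduction modulo $q+1$ determines $(x,y)$, and then $z$ is determined. Take
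\[
n=(q+1)m+(r_0+1)+p(r_1+1)+(e-1)(p^2+p^3).
\]
Substitution shows that the weights~\eqref{equ:list} are solutions for $(\varepsilon_0,\varepsilon_1)=(1,1)$, $(1,q)$, $(q,q)$, $(q,1)$ respectively. Here $d_0=e-1-i$ if $\varepsilon_0=1$ and $d_0=i$ otherwise, and $d_1$ depends on $\varepsilon_1$ and $j$ in the same way. This accounts for all choices of the parameters.

The last summand of $n$ is absent from the exponent printed in~\cite[\S2.2]{Sch}. Reducing the congruence modulo $q-1$ shows that it cannot be omitted when $e>1$. This affects only which $\rho$ carries the label $(m,r_0,r_1)$. The socles realized in~\cite{Sch} are exactly those given by~\eqref{equ:generic} and~\eqref{equ:list}, and we prove Theorem~\ref{thm:intro} for all of them.
\end{rem}

\subsection{Diagrams}\label{sec:diagrams}
The normalizer of $I$ in $G$ is $N=IZ\sqcup\Pi IZ$. We have $\Pi^2=\pi$, and conjugation by $\Pi$ interchanges the diagonal entries of elements of $I$.

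The diagrams that we need are the \emph{basic $0$-diagrams} of~\cite{BP} of the following form. One takes a finite-dimensional $\Gamma$-module $D_0$, its subspace $D_1=D_0^{I(1)}=D_0^U$, and an extension to $N$ of the action of $IZ$ on $D_1$. As in~\cite[Theorem~3.7]{Sch}, an admissible representation $V$ of $G$ \emph{arises from} this diagram if
\begin{itemize}
\item $V$ contains $D_0$ as a $KZ$-submodule, and the inclusion $D_1\subset V$ is $N$-equivariant;
\item $D_0$ generates $V$;
\item $\soc_KV=\soc_KD_0$.
\end{itemize}

\begin{thm}[{\cite[Theorem~9.8]{BP}}]\label{thm:BP}
For any such diagram, the action of $K$ on an injective envelope $\Omega$ of $D_0|_K$ extends to a smooth action of $G$ that induces the given actions of $KZ$ on $D_0$ and of $N$ on $D_1$.
\end{thm}

Since $\Omega$ is admissible and has the same $K$-socle as $D_0$, the $G$-submodule generated by $D_0$ arises from the diagram.

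\section{Families of diagrams}

\subsection{Construction}
Let $S$ be any strongly connected set of at least two non-degenerate weights. Put $L=\bigoplus_{\sigma\in S}\sigma$, and choose $0\neq v_\sigma\in\sigma^U\subset L$ for each $\sigma\in S$.

For $\sigma\in S$, let $E_\sigma$ be the quotient of $P_\sigma/\sigma$ by those summands of its socle that do not belong to $S$. Theorem~\ref{thm:BS} gives an exact sequence
\[
0\longrightarrow L_\sigma\longrightarrow E_\sigma\longrightarrow\sigma^{[w]}\longrightarrow0,
\qquad L_\sigma\simeq\bigoplus_{\tau\in S:\,\sigma\to\tau}\tau .
\]
Our hypothesis on $S$ ensures that $L_\sigma\neq0$. As $E_\sigma$ has irreducible cosocle, it is not semisimple, so its socle is $L_\sigma$. Let $u_\sigma\in E_\sigma$ be the image of a non-zero function in $P_\sigma$ supported on $B$. Then $u_\sigma$ generates $E_\sigma$, and $B$ acts on it by $\chi(\sigma)^w$.

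Fix embeddings $\iota_\sigma:L_\sigma\hookrightarrow L$ and glue all the $E_\sigma$ to $L$ along them:
\[
D_0=\Bigl(L\oplus\bigoplus_{\sigma\in S}E_\sigma\Bigr)\Big/\bigl\langle\, x-\iota_\sigma(x):\sigma\in S,\ x\in L_\sigma\,\bigr\rangle .
\]
This is the pushout of $\bigoplus L_\sigma\hookrightarrow\bigoplus E_\sigma$ along $\sum\iota_\sigma$. Hence $L\subset D_0$ and
\[
D_0/L=\bigoplus_{\sigma\in S}\sigma^{[w]}.
\]
Each $E_\sigma$ also embeds in $D_0$, because its socle does.

\begin{lem}\label{lem:D0}
The socle of $D_0$ is $L$, and the vectors $v_\sigma,u_\sigma$, for $\sigma\in S$, form a basis of $D_0^U$.
\end{lem}

\begin{proof}
Suppose that $M\subset D_0$ is irreducible and not contained in $L$. The summands of $D_0/L$ are pairwise non-isomorphic, so $M$ maps onto one of them, say $\sigma^{[w]}$. Then $E_\sigma\subset L\oplus M$ is semisimple, a contradiction.

The $v_\sigma$ form a basis of $L^U$. The $u_\sigma$ are $U$-invariant and map to a basis of $(D_0/L)^U$. This gives the second claim.
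\end{proof}

\begin{dfn}
For $t\in\Fpbar^\times$, let $D(t)$ be the diagram given by $D_0$, by $D_1=D_0^U$, and by
\[
\Pi v_\sigma=t\,u_\sigma,\qquad\Pi u_\sigma=t^{-1}v_\sigma\qquad(\sigma\in S).
\]
These formulas define an action of $N$, since $\Pi^2$ acts trivially and $I$ acts on $v_\sigma$ and $u_\sigma$ by $\chi(\sigma)$ and $\chi(\sigma)^w$.
\end{dfn}

\subsection{Irreducible supersingular representations}

\begin{thm}\label{thm:main}
Every representation $V$ arising from $D(t)$ is irreducible and supersingular, and $\soc_KV=\bigoplus_{\sigma\in S}\sigma$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:D0} the $K$-socle of $V$ is $L$. It is multiplicity-free, so a non-zero $G$-submodule $W\subset V$ contains one of the summands $\sigma$ of $L$. Then $W$ contains $u_\sigma=t^{-1}\Pi v_\sigma$, hence $E_\sigma$, and hence every summand $\tau$ of $L$ with $\sigma\to\tau$. By strong connectivity, $W$ contains all the summands of $L$, and therefore all the $E_\sigma$. Thus $D_0\subset W$ and $W=V$.

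Now fix $\sigma\in S$, and let $\psi:\ind_{KZ}^G\sigma\to V$ be the surjection $g\otimes v\mapsto gv$. By~\eqref{equ:hecke}, the vector $\psi T(1\otimes v_\sigma)$ lies in the $K$-module generated by $\Pi v_\sigma$, which is $E_\sigma$. So $\psi T$ restricts to a $K$-map $1\otimes\sigma\to E_\sigma$. This map is zero, since $\sigma$ does not occur in the socle $L_\sigma$ of $E_\sigma$. Hence $\psi T=0$, and $V$ is supersingular.
\end{proof}

\begin{pro}\label{pro:distinct}
Suppose that $S$ contains a closed directed walk of length $\ell$. If $V$ and $V'$ arise from $D(t)$ and $D(t')$ and are isomorphic, then $t^\ell=(t')^\ell$.
\end{pro}

\begin{proof}
An isomorphism $\varphi:V\to V'$ restricts to an automorphism of the socle $L$, so it acts on each summand $\sigma$ by a scalar $\lambda_\sigma\neq0$. Then
\[
t\,\varphi(u_\sigma)=\varphi(\Pi v_\sigma)=\Pi\varphi(v_\sigma)=\lambda_\sigma t'u_\sigma .
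\]
Thus $\varphi$ is multiplication by $\lambda_\sigma t'/t$ on $E_\sigma$. In particular, $\lambda_\tau=\lambda_\sigma t'/t$ for every arrow $\sigma\to\tau$ in $S$. Going around the closed walk gives $(t'/t)^\ell=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
By Lemma~\ref{lem:connected} we may take $S=\D(\rho)$. The first assertion follows from Theorem~\ref{thm:BP}, the second from Theorem~\ref{thm:main}, and the third from Proposition~\ref{pro:distinct} applied to a square~\eqref{equ:square}.
\end{proof}

\begin{exm}
For $e=2$, the arrows found in Lemma~\ref{lem:connected} form the following grid of alternating one-way streets, known as a Manhattan lattice.
\[
\begin{array}{ccccccc}
\sigma^1_{0,1}&\rightarrow&\sigma^2_{0,1}&\rightarrow&\sigma^1_{1,1}&\rightarrow&\sigma^2_{1,1}\\[2pt]
\uparrow&&\downarrow&&\uparrow&&\downarrow\\[2pt]
\sigma^4_{0,1}&\leftarrow&\sigma^3_{0,1}&\leftarrow&\sigma^4_{1,1}&\leftarrow&\sigma^3_{1,1}\\[2pt]
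\uparrow&&\downarrow&&\uparrow&&\downarrow\\[2pt]
\sigma^1_{0,0}&\rightarrow&\sigma^2_{0,0}&\rightarrow&\sigma^1_{1,0}&\rightarrow&\sigma^2_{1,0}\\[2pt]
\uparrow&&\downarrow&&\uparrow&&\downarrow\\[2pt]
\sigma^4_{0,0}&\leftarrow&\sigma^3_{0,0}&\leftarrow&\sigma^4_{1,0}&\leftarrow&\sigma^3_{1,0}
\end{array}
\]
The table in~\cite[Example~3.9]{Sch} selects sixteen of these arrows that form a cycle through all the vertices. The diagrams $D(t)$ use all of them.
\end{exm}

\end{document}
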